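\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\COUNT}{\mbox{\normalfont\scshape count}}
\newcommand{\CARRY}{\mbox{\normalfont\scshape carry}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simpler Algorithms for Text-to-Pattern Hamming Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

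\begin{abstract}
The \emph{Text-to-Pattern Hamming Distances} problem asks for the number of
mismatches between a length-$m$ pattern and each length-$m$ window of a
length-$n$ text. We give short proofs of the two main theorems of Chan, Jin,
Vassilevska Williams and Xu [FOCS 2023].
\begin{itemize}
\item All distances can be $(1+\eps)$-approximated in $\OO(\eps^{-2/3}n)$ Monte
Carlo time. This implies their $\OO(\eps^{-0.93}n)$ bound and matches Fischer,
Kirkpatrick and Nakos [2026]. Our estimator follows the Fourier outline of
Uzna\'nski [2026], but needs only ordinary FFTs of a single length.
\item All distances can be found exactly in $O(n\sqrt m)$ Las Vegas time, using
only integer multiplication and reduction modulo a random integer.
\end{itemize}
The first proof rests on the observation that many sparse vectors can share one
FFT if each is first shifted randomly in time and in frequency. The second rests
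on the observation that a convolution packed into digits that are too short
produces few carries.
\end{abstract}

\section{Introduction}

Let $P$ be a pattern of length $m$ and $T$ a text of length $n\ge m$, over an
alphabet of polynomial size. In the \emph{Text-to-Pattern Hamming Distances}
problem we want, for each shift $0\le i\le n-m$, the number $d_i$ of positions
$j$ with $P[j]\ne T[i+j]$. The paper of Chan, Jin, Vassilevska Williams and
Xu~\cite{CJVX23} broke two long-standing barriers for this problem, one for
approximation and one for exact computation. Our subject is how little machinery
is needed to break them.

\paragraph{$(1+\eps)$-approximation.}
Here $0<\eps\le1$, and each $d_i$ may be reported with error at most $\eps d_i$.
Karloff~\cite{Kar93} achieved $\OO(\eps^{-2}n)$ time,\footnote{$\OO$ suppresses
powers of $\log n$. ``With high probability'' (w.h.p.) means that the failure
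probability is $O(n^{-c})$ for a constant $c$ of our choice.} and Kopelowitz and
Porat~\cite{KP15,KP18} achieved $\OO(\eps^{-1}n)$. The first dependence on
$1/\eps$ that is sublinear for all $\eps$ was $\OO(\eps^{-8/(11-\omega)}n)$
\cite[Theorem~1.1]{CJVX23}, where $\omega$ is the exponent of matrix
multiplication. Its proof passes through run-length encoded strings, 3SUM,
Convolution-3SUM, Exact Triangle and Equality Product.

Two recent papers give better bounds without matrix multiplication (see
Table~\ref{tbl:approx}). Fischer, Kirkpatrick and Nakos~\cite{FKN26} reach
$\OO(\eps^{-2/3}n)$. They keep the passage through run-length encodings, and solve
the resulting sumset problem by sampling and a Count Sketch over the roots of
unity. Uzna\'nski~\cite{Uzn26} reaches $\OO(m+\eps^{-2})$ for $n=2m$. He combines
a reduction to sparse instances, a recursion that predicts and then corrects the
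answers, and an estimator in the Fourier domain. That estimator is the closest
earlier work to ours.

\paragraph{Exact computation.}
Abrahamson's $O(n\sqrt{m\log m})$ bound~\cite{Abr87} stood until the
$O(n\sqrt m)$ Las Vegas algorithm of \cite[Theorem~1.2]{CJVX23}. The latter needs
a new carry-prediction property of Dietzfelbinger's hash family, and a bit-packed
FFT over $\mathbb F_p$ with a long proof of its own. Jin and Xu~\cite{JX24} used
the large sieve inequality to get $O(n\sqrt{m\log\log m})$ deterministically. Very
recently Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26} obtained
$O(nm^{1/2-\delta})$ for a constant $\delta>0$, using the non-rigidity of Fourier
matrices, rectangular matrix multiplication and the Baur--Strassen theorem.

\begin{table}[t]\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
reference & run time & techniques\\\hline\hline
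\cite{Kar93} & $\OO(\eps^{-2}n)$ & random projection\\
\cite{KP15,KP18} & $\OO(\eps^{-1}n)$ & random projection, sparse recovery\\
\cite{CJVX23} & $\OO(\eps^{-0.93}n)$ & run-length encoding, 3SUM reductions, matrix mult.\\
\cite{FKN26} & $\OO(\eps^{-2/3}n)$ & run-length encoding, heavy sums, Count Sketch\\
\cite{Uzn26} & $\OO(n+\eps^{-2}n/m)$ & sparsification, recursion, non-uniform FFT\\
this paper & $\OO(\eps^{-2/3}n)$ & random shifts, ordinary FFT\\\hline
\end{tabular}
\caption{Randomized $(1+\eps)$-approximation algorithms.}
\label{tbl:approx}
\end{table}

\subsection{Our results}

We prove the following two theorems. The bounds are known, and the contribution
lies in the proofs, which are independent of each other.

\begin{restatable}[Approximation algorithm]{theorem}{approxmain}\label{thm:approx}
There is a Monte Carlo algorithm that runs in $\OO(\eps^{-2/3}n)$ time and w.h.p.\
outputs a $(1+\eps)$-approximation of every $d_i$.
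\end{restatable}

Since $8/(11-\omega)\ge 8/9$, this implies \cite[Theorem~1.1]{CJVX23} whatever the
value of $\omega$. Besides the FFT, the only algorithm we quote for it is the exact
$k$-mismatch algorithm of Gawrychowski and Uzna\'nski~\cite{GU18}. It handles the
small distances, as it does in~\cite{CJVX23}, and we use it as a black box.

\begin{restatable}[Exact algorithm]{theorem}{exactmain}\label{thm:exact}
There is a Las Vegas algorithm that outputs every $d_i$ and whose running time is
$O(n\sqrt m)$ w.h.p.
\end{restatable}

This is \cite[Theorem~1.2]{CJVX23}. The only algorithm we quote for it is
FFT-based integer multiplication.

\subsection{Technical overview}

\paragraph{Approximation algorithm.}
It is enough to find, in near-linear time, unbiased estimates of all distances with
variance $\OO(m)$. Averaging $\OO(\eps^{-2/3})$ of them handles every distance above
$\eps^{-2/3}\sqrt m$, and \cite{GU18} handles the rest. We therefore never look at
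periods or run-length encodings.

Exact computation takes one FFT of length $N=O(m)$ per character. Suppose that we
instead merge the characters into $K$ groups, giving each character a random sign
and a random shift. The estimate stays unbiased, and the noise at a frequency is
proportional to the energy of the pattern at that frequency, divided by $K$. So a
frequency with $K$ times the average energy should get $K$ groups, and only $N/K$
frequencies can be that heavy. Sorting the frequencies by estimated energy, and
giving the characters random signs and shifts, both appear in
\cite[Section~4]{Uzn26}.

The obstacle is that we now need $K$ Fourier transforms on an \emph{arbitrary} set
of about $N/K$ frequencies, in $\OO(N)$ total time. Uzna\'nski gets around it by
splitting the positions of a prime-length cycle into pairwise independent buckets
that are arithmetic progressions. He evaluates each bucket by a non-uniform FFT
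based on Taylor expansion, and analyzes the equal-character and distinct-character
pairs that survive. For sparse inputs he adds a recursion on top
\cite[Section~3]{Uzn26}.

We replace all of this by Lemma~\ref{lem:share}. \emph{Shift each of the $K$ vectors
randomly in time and in frequency, add them up, and run one FFT.} After the shift of
one vector is undone, the other vectors look like white noise, and this noise is
just small enough. The idea is that of spread-spectrum multiplexing, and the
analysis resembles that of Count Sketch~\cite{CCF04}.

\paragraph{Exact algorithm.}
As in~\cite{CJVX23}, the task is to compute a sumset of two $s$-element subsets of
$[U]$, with multiplicities, in $O(U\log(2+s^2/U))$ time. From that paper we keep the
plan of bounding the multiplicities by a recursive call, and then repeatedly
isolating the ``live'' sums whose multiplicity is still unknown. (Recursing on a
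folded instance is also used in~\cite{BN21}.) Two changes remove the technical
parts. First, we multiply two integers whose digits are only as long as an average
multiplicity, and call a sum live if a carry might touch it. This replaces the
packed FFT over $\mathbb F_p$. Second, we hash modulo a random \emph{integer} of
order $\sqrt{MU}$, where $M$ is the number of live sums. This hash is exactly
linear, its collision bound takes one line, and the hashed instance is simply another
recursive call.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{0,\dots,n-1\}$, index strings from $0$, and take $\log$ in base $2$.
The model is the word RAM with $\Theta(\log n)$-bit words and access to random words.
We quote two classical results.

\begin{lemma}[\cite{GU18}]\label{lem:gu}
Given $1\le k\le m$, in $\OO(n+nk/\sqrt m)$ time one can find all shifts $i$ with
$d_i\le k$, together with their distances.
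\end{lemma}

\begin{lemma}[{\cite[Section~4.3.3]{Knu97}, \cite{Fur14}}]\label{lem:mult}
Two $\ell$-bit integers, with $\ell\le n^{O(1)}$, can be multiplied in $O(\ell)$ time.
\end{lemma}

Lemma~\ref{lem:mult} is the usual FFT multiplication with digits of
$\Theta(\log\ell)$ bits.

\paragraph{Blocks and colors.}
By radix sort, in $O(n)$ time we rename the characters of $P$ to elements of $[m]$
and all other characters to $m$. We cut the shifts into $O(n/m)$ blocks of at most
$m$ consecutive shifts. A block involves fewer than $2m$ consecutive text positions,
which we renumber from $0$. Let $A$ be this set of text positions, let $B=[m]$ be the
set of pattern positions, and color each position by its character. With $A_c$ and
$B_c$ denoting the positions of color $c$, put
\begin{equation}\label{eq:count}
 \COUNT[i]:=\sum_c\,\bigl|\{j\in B_c:\ i+j\in A_c\}\bigr| .
\end{equation}
The distance at a shift $i$ of the block is $m-\COUNT[i]$. This remains true if
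$i+j$ is taken modulo some $N\ge2m$.

\paragraph{Fourier transforms.}
Let $N\ge2$ be a power of two and $e(t):=\exp(2\pi\sqrt{-1}\,t/N)$. Vectors in $\C^N$
are indexed by $\Z_N$. We use the inner product $\ip xy=\sum_jx[j]\overline{y[j]}$ and
its norm $\|\cdot\|$, for vectors and also for arrays. The transform
$\hat x[\xi]:=N^{-1/2}\sum_jx[j]\,e(-j\xi)$ is unitary. Equivalently, for uniform
$h\in\Z_N$ and any $z\in\C^N$,
\begin{equation}\label{eq:parseval}
 \Ex\Bigl|\sum_{t\in\Z_N} e(ht)\,z[t]\Bigr|^2=\|z\|^2 .
\end{equation}
For a complex random variable $Z$, we write $\Var Z=\Ex|Z-\Ex Z|^2$. Our variance
bounds all come from the following computation of Alon, Matias and
Szegedy~\cite{AMS99}.

\begin{lemma}\label{lem:signs}
Let $\sigma_1,\sigma_2,\dots$ be finitely many independent uniform signs.
\begin{enumerate}
\item[(i)] Let $q_{cd}$ be complex random variables, jointly independent of the
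signs, such that $\mu=\sum_cq_{cc}$ is constant. Then
$Q=\sum_{c,d}\sigma_c\sigma_dq_{cd}$ has mean $\mu$ and variance at most
$2\sum_{c\ne d}\Ex|q_{cd}|^2$.
\item[(ii)] For fixed vectors $z_c$ with $\sum_c\|z_c\|^2=\mu$, the variable
$Q=\|\sum_c\sigma_cz_c\|^2$ has $\Ex Q=\mu$ and $\Ex Q^2\le3\mu^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Q-\mu=\sum_{c<d}\sigma_c\sigma_d(q_{cd}+q_{dc})$, and the products
$\sigma_c\sigma_d$ with $c<d$ are centered and orthonormal. This gives~(i). For~(ii),
take $q_{cd}=\ip{z_c}{z_d}$ and use $|q_{cd}|^2\le\|z_c\|^2\|z_d\|^2$.
\end{proof}

\section{Approximate Text-to-Pattern Hamming Distances}

We first show how many vectors can share one FFT. We use this to estimate the
contribution of a set of frequencies to~\eqref{eq:count}, and then sum over a
partition of the frequencies. The three lemmas assume exact complex arithmetic;
rounding is dealt with in Section~\ref{sec:apply}.

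\subsection{Many Vectors, One FFT}

For $h,\theta\in\Z_N$, the \emph{time--frequency shift} $S_{h,\theta}$ is the unitary
map $(S_{h,\theta}\,x)[j]:=e(\theta j)\,x[j-h]$. Substituting into the definition of
the transform gives
\begin{equation}\label{eq:shift}
 \widehat{S_{h,\theta}\,x}\,[\xi+\theta]=e(-h\xi)\,\hat x[\xi].
\end{equation}
A random such shift spreads a vector evenly over all directions. Indeed, for
independent uniform $h,\theta$ and fixed $x,u$, averaging over $\theta$
by~\eqref{eq:parseval} gives the standard identity
\begin{equation}\label{eq:white}
 \Ex\,\bigl|\ip{S_{h,\theta}\,x}{u}\bigr|^2
 =\Ex_h\sum_j|x[j-h]|^2\,|u[j]|^2=\frac{\|x\|^2\|u\|^2}{N}.
\end{equation}
For a $K\times N$ array $x$ with rows $x_g$, let $\hat x$ be the array with rows
$\hat x_g$.

\begin{lemma}\label{lem:share}
Let $x$ be a $K\times N$ array, given as a list of $O(N)$ nonzero entries. After
$O(K+N\log N)$ preprocessing time, we have constant-time access to the entries of a
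random $K\times N$ array $F$ such that, for every fixed array $v$,
\[ \Ex\ip Fv=\ip{\hat x}v \qquad\text{and}\qquad
   \Var\ip Fv\le 2\|x\|^2\|v\|^2/N . \]
\end{lemma}
\begin{proof}
For each row $g$, pick a sign $\sigma_g$ and $h_g,\theta_g\in\Z_N$, all uniform and
independent, and let $S_g:=S_{h_g,\theta_g}$. Form the single vector
$X:=\sum_g\sigma_gS_gx_g$ in $O(K+N)$ time, and compute $\hat X$. Let row $g$ of $F$
be the Fourier transform of $\sigma_gS_g^{-1}X$. By~\eqref{eq:shift},
\[ F_g[\xi]=\sigma_g\,e(h_g\xi)\,\hat X[\xi+\theta_g], \]
so each entry is available in constant time. Write $v=\hat u$. By unitarity,
\[ \ip Fv=\sum_g\ip{\sigma_gS_g^{-1}X}{u_g}
        =\sum_{g,g'}\sigma_g\sigma_{g'}\ip{S_{g'}x_{g'}}{S_gu_g}. \]
The terms with $g=g'$ add up to $\ip xu=\ip{\hat x}v$. If $g\ne g'$, we fix $S_g$ and
apply~\eqref{eq:white} to $S_{g'}$, which shows that the term has second moment
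$\|x_{g'}\|^2\|u_g\|^2/N$. Now apply Lemma~\ref{lem:signs}(i).
\end{proof}

\subsection{Approximate Counting on a Set of Frequencies}

Let $A,B\subseteq\Z_N$ be any nonempty colored sets, with colors from $[N]$, and define
$\COUNT[i]$ for $i\in\Z_N$ by~\eqref{eq:count}. Let $a_c,b_c$ be the indicator vectors
of $A_c,B_c$. For $\Omega\subseteq\Z_N$, put
\[ \COUNT_\Omega[i]:=\sum_{\xi\in\Omega}e(i\xi)\sum_c
   \hat a_c[\xi]\,\overline{\hat b_c[\xi]} . \]
Since $\COUNT[i]=\sum_c\ip{S_{-i,0}\,a_c}{b_c}$, unitarity and~\eqref{eq:shift} give
$\COUNT=\COUNT_{\Z_N}$. Define the \emph{energies}
\[ w_A[\xi]:=\sum_c|\hat a_c[\xi]|^2,\qquad w_B[\xi]:=\sum_c|\hat b_c[\xi]|^2 . \]
Summed over all $\xi$, they give $|A|$ and $|B|$ respectively.

\begin{lemma}\label{lem:band}
Given a nonempty set $\Omega\subseteq\Z_N$ and a power of two $K$, in
$O(N\log N+K|\Omega|)$ time we can compute random values $f_\Omega[i]$ for all
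$i\in\Z_N$ such that $\Ex f_\Omega[i]=\COUNT_\Omega[i]$ and
\[ \Var f_\Omega[i]\ \le\ \frac2K\sum_{\xi\in\Omega}w_A[\xi]\,w_B[\xi]
   \ +\ \frac{12|A||B|}{N}\Bigl(1+\frac{K|\Omega|}{N}\Bigr). \]
\end{lemma}
\begin{proof}
For each color $c$, pick a group $g_c\in[K]$, a sign $\sigma_c$ and a shift
$h_c\in\Z_N$, all uniform and independent. Define $K\times N$ arrays $x,y$ by
\[ x_g:=\sum_{c:\,g_c=g}\sigma_cS_{h_c,0}\,a_c,\qquad
   y_g:=\sum_{c:\,g_c=g}\sigma_cS_{h_c,0}\,b_c . \]
Each has at most $N$ nonzero entries. Apply Lemma~\ref{lem:share} independently to $x$
and to $y$, obtaining $F$ and $G$, and output
\[ f_\Omega[i]:=\sum_{\xi\in\Omega}e(i\xi)\sum_{g\in[K]}F_g[\xi]\,\overline{G_g[\xi]} . \]
The inner sums take $O(K|\Omega|)$ time, and one more FFT gives the values for all $i$.

For the analysis, fix $i$. Let $D$ be the map on arrays that multiplies column $\xi$
by $e(-i\xi)$ if $\xi\in\Omega$, and by $0$ otherwise. Then $f_\Omega[i]=\ip F{DG}$.
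We compare it with $Q:=\ip{\hat x}{D\hat y}$.

\begin{itemize}
\item {\bf Error from merging the colors.}
By~\eqref{eq:shift}, $Q=\sum_{c,d}\sigma_c\sigma_dq_{cd}$, where
\[ q_{cd}=\mathbf 1[g_c=g_d]\cdot\sum_{\xi\in\Omega}
   e\bigl((i-h_c+h_d)\xi\bigr)\,\hat a_c[\xi]\,\overline{\hat b_d[\xi]} . \]
The terms $q_{cc}$ add up to $\COUNT_\Omega[i]$. For $c\ne d$, the shift $i-h_c+h_d$ is
uniform, so~\eqref{eq:parseval} gives
$\Ex|q_{cd}|^2=\frac1K\sum_{\xi\in\Omega}|\hat a_c[\xi]|^2|\hat b_d[\xi]|^2$.
By Lemma~\ref{lem:signs}(i), $Q$ has mean $\COUNT_\Omega[i]$, and its variance is at
most the first term of the claimed bound.

\item {\bf Error from sharing the FFT.}
Condition on $x$ and $y$. We use Lemma~\ref{lem:share} three times. First, given $G$,
the variable $\ip F{DG}$ has mean $\ip{\hat x}{DG}$ and variance at most
$2\|x\|^2\|DG\|^2/N$. Second, $\ip{\hat x}{DG}=\overline{\ip G{D^*\hat x}}$ has mean $Q$
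and variance at most $2\|x\|^2\|y\|^2/N$. Third, each entry of $G$ has the
corresponding entry of $\hat y$ as its mean, and has variance at most $2\|y\|^2/N$, so
$\Ex\|DG\|^2\le\|y\|^2(1+2K|\Omega|/N)$. By the law of total variance,
\[ \Ex\bigl[f_\Omega[i]\mid x,y\bigr]=Q,\qquad
   \Var\bigl[f_\Omega[i]\mid x,y\bigr]
   \le\frac{4\|x\|^2\|y\|^2}{N}\Bigl(1+\frac{K|\Omega|}N\Bigr). \]
\end{itemize}

Finally, $x$ is a randomly signed sum of one array of squared norm $|A_c|$ per color.
Hence $\Ex\|x\|^4\le3|A|^2$ by Lemma~\ref{lem:signs}(ii), and likewise
$\Ex\|y\|^4\le3|B|^2$. Cauchy--Schwarz gives $\Ex[\|x\|^2\|y\|^2]\le3|A||B|$, and
adding the two errors by the law of total variance completes the proof.
\end{proof}

\subsection{Approximate Counting on All Frequencies}

It remains to give each frequency a number of groups proportional to its energy.

\begin{lemma}\label{lem:all}
In $O(N\log^2N)$ time we can compute random real values $f[i]$ for all $i\in\Z_N$ such
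that $\Ex f[i]=\COUNT[i]$ and $\Var f[i]=O(|A||B|\log N/N)$.
\end{lemma}
\begin{proof}
Let $L:=\lceil12\ln N\rceil$. Draw $L$ independent copies $z_1,\dots,z_L$ of
$\sum_c\sigma_cb_c$, with uniform signs $\sigma_c$, and compute by FFT
\[ W[\xi]:=\frac N{|B|}\sum_{\ell=1}^L|\hat z_\ell[\xi]|^2 . \]
Let $K[\xi]$ be a power of two between $1+W[\xi]$ and $4(1+W[\xi])$. The $b_c$ have
disjoint supports, so $\|z_\ell\|^2=|B|$, and we always have
\begin{equation}\label{eq:budget}
 \sum_\xi K[\xi]\le4N(1+L)=O(N\log N).
\end{equation}
Fix $\xi$. By Lemma~\ref{lem:signs}(ii) and the Paley--Zygmund inequality, each
$|\hat z_\ell[\xi]|^2$ is at least $w_B[\xi]/2$ with probability at least $1/12$. Thus
$w_B[\xi]/K[\xi]\le2|B|/N$, except with probability $(11/12)^L\le1/N$. Since this ratio
never exceeds $|B|$,
\begin{equation}\label{eq:ratio}
 \Ex\bigl[w_B[\xi]/K[\xi]\bigr]\le3|B|/N .
\end{equation}

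By~\eqref{eq:budget}, only $O(\log N)$ of the sets $\Omega_K:=\{\xi:K[\xi]=K\}$ are
nonempty, and $\sum_KK|\Omega_K|=O(N\log N)$. Apply Lemma~\ref{lem:band} independently
to each nonempty $\Omega_K$ with parameter $K$, and let $f$ be the real part of
$\sum_Kf_{\Omega_K}$. This takes $O(N\log^2N)$ time. Conditioned on the partition,
$f[i]$ has mean $\COUNT[i]$ and variance at most
\[ 2\sum_\xi w_A[\xi]\,\frac{w_B[\xi]}{K[\xi]}+O\Bigl(\frac{|A||B|\log N}N\Bigr). \]
By~\eqref{eq:ratio}, the first term has expectation at most $6|A||B|/N$.
\end{proof}

\subsection{Applying to Text-to-Pattern Hamming Distances}\label{sec:apply}

\approxmain*
\begin{proof}
Run Lemma~\ref{lem:gu} with $k:=\min\{m,\lceil\eps^{-2/3}\sqrt m\rceil\}$, in
$\OO(\eps^{-2/3}n)$ time. If $k=m$, we are done. Otherwise every remaining shift has
$d_i>\eps^{-2/3}\sqrt m$, so it suffices to estimate it with additive error
$\Delta:=\eps^{1/3}\sqrt m$. Note that $\Delta\ge1$ in this case, because
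$\eps^{-2/3}<\sqrt m$.

In each block, apply Lemma~\ref{lem:all} with $N$ the least power of two that is at
least $2m$. The variance is $O(m\log N)$, so the average of $O(\eps^{-2/3}\log N)$
independent runs has variance at most $\Delta^2/40$. By Chebyshev's inequality, this
average is within $\Delta/2$ of $\COUNT[i]$ with probability at least $0.9$. By the
Chernoff bound, the median of $O(\log n)$ such averages is within $\Delta/2$ for all
shifts of all blocks w.h.p. The total time is $\OO((n/m)\cdot\eps^{-2/3}m)$.

As for rounding, $W$ and $f$ are obtained from roots of unity by a constant number of
layers of FFTs, sums and products, all on numbers of magnitude $N^{O(1)}$. Fixed-point
arithmetic with $O(\log n)$ bits therefore yields them with additive error at most
$1/10$. This is accurate enough to choose each $K[\xi]$ in its allowed range, and it
changes the final estimates by less than $\Delta/2$.
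\end{proof}

\begin{remark}
Taking medians of averages in Lemma~\ref{lem:all} gives additive error $\delta$ in
$\OO(N+|A||B|/\delta^2)$ time. This is the case of \cite[Theorem~3.1]{Uzn26} that is
used there for Hamming distances. So the three lemmas above can replace both Sections~3
and~4 of that paper, and with its Section~2 they also give its $\OO(m+\eps^{-2})$ bound.
\end{remark}

\section{Randomized Exact Text-to-Pattern Hamming Distances}

\subsection{\texorpdfstring{$X+Y$}{X+Y} Lemma}

We reprove the $X+Y$ lemma of~\cite{CJVX23}. In this subsection, $\COUNT$ refers to
the multiplicities of a sumset.

\begin{lemma}\label{lem:xy}
Let $X$ and $Y$ be multisets of at most $s$ elements of $[U]$, given by their
multiplicities, where $1\le s,U\le n^{O(1)}$. A Las Vegas algorithm computes
$\COUNT[z]:=|\{(x,y)\in X\times Y:x+y=z\}|$ for all $z\in[2U]$ in expected time
$O(\Phi(U))$, where $\Phi(U):=U\log(2+s^2/U)$.
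\end{lemma}
\begin{proof}
The algorithm recurses on $U$, with $s$ fixed. It uses two operations.
\begin{itemize}
\item \emph{Packing in base $\beta$}, for a power of two $\beta\ge2$. Compute the digits
in base $\beta$ of
\[ \Bigl(\sum_{x\in X}\beta^x\Bigr)\Bigl(\sum_{y\in Y}\beta^y\Bigr)
   =\sum_z\COUNT[z]\,\beta^z . \]
By Lemma~\ref{lem:mult}, this takes $O(U\log\beta+\log s)$ time.
\item \emph{Folding modulo $q<U$.} Compute $\COUNT_q[r]:=\sum_{z\equiv r\ (\mathrm{mod}\ q)}\COUNT[z]$
for all $r\in[q]$. To do so, reduce $X$ and $Y$ modulo $q$, recurse with universe $[q]$,
and reduce the indices of the answer modulo $q$. Once the elements of $X$ and $Y$ have
been listed, this takes $O(s+q)$ time outside the recursive call.
\end{itemize}
Let $\eta>0$ be a small constant. If $U\le s^{3/2}/\eta$, we pack in the least base
$\beta>s^2$. The digits are then the desired counts, and the time is
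$O(U\log 2s)=O(\Phi(U))$. From now on, assume $U>s^{3/2}/\eta$.

\paragraph{Step 1: bound the counts from above.}
Fold modulo $q_0:=\lceil\eta U\rceil\le2\eta U$, and put
$u[z]:=\COUNT_{q_0}[z\bmod q_0]$ for $z\in[2U]$. Then $u[z]\ge\COUNT[z]$. Each residue
class meets $[2U]$ at most $3/\eta$ times, so $\sum_zu[z]\le3s^2/\eta$.

\paragraph{Step 2: read off the counts that no carry can touch.}
Pack in the least base $\beta\ge1+6s^2/(\eta^2U)$, which takes $O(\Phi(U))$ time. Compute
the carries that would occur if the counts were equal to their upper bounds:
\[ \CARRY[0]:=0,\qquad \CARRY[z+1]:=\bigl\lfloor(\CARRY[z]+u[z])/\beta\bigr\rfloor
   \quad(z\in[2U]). \]
By induction on $z$, the true carries in $\sum_z\COUNT[z]\beta^z$ are no larger. Call
$z\in[2U]$ \emph{live} if $\CARRY[z]$ or $\CARRY[z+1]$ is nonzero. If $z$ is not live,
then no carry enters or leaves position $z$, so its digit equals $\COUNT[z]$. Summing
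$\beta\cdot\CARRY[z+1]\le\CARRY[z]+u[z]$ over $z$ gives
\[ \sum_z\CARRY[z]\le\frac{\sum_zu[z]}{\beta-1}\le\frac{\eta U}2 . \]
Hence at most $\eta U$ elements are live.

\paragraph{Step 3: halve the live elements until none remain.}
Suppose that $M\ge1$ elements are live and that all other counts are known. Let $Q$ be
the least power of two with $Q^2\ge8MU$, and pick a uniform integer $q\in[Q,2Q)$. Note that
$q<12\sqrt{MU}$. Call a live element \emph{isolated} if no other live element is congruent
to it modulo $q$.

If distinct $z,z'\in[2U]$ are congruent, then $q=|z-z'|/t$ for some positive integer
$t<2U/Q$. This has probability at most $2U/Q^2\le1/(4M)$. By Markov's inequality, at least
$M/2$ live elements are isolated with probability at least $1/2$. We resample $q$ until
this holds, at a cost of $O(M+Q)=O(Q)$ per trial.

Now fold modulo $q$. For each isolated $z$, subtracting from $\COUNT_q[z\bmod q]$ the known
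counts of the other elements of its residue class leaves $\COUNT[z]$. The subtractions take
$O(MU/Q)=O(Q)$ time in total. The isolated elements cease to be live, and we repeat.

\paragraph{Analysis.}
The output is always correct. Step~3 has $O(\log U)$ rounds. Round $j\ge1$ starts with at
most $2^{1-j}\eta U$ live elements, so its modulus satisfies
$q_j\le12\sqrt{2^{1-j}\eta}\cdot U$. These bounds decay geometrically, and for small enough
$\eta$ we always have
\begin{equation}\label{eq:shrink}
 \sum_{j\ge0}\sqrt{q_j/U}\le\frac14 .
\end{equation}
In particular $\sum_jq_j<U$. Since also $s\log U=O(U)$, the expected time outside the
recursive calls is at most $C\Phi(U)$ for a constant $C$, which we choose to cover the base
case too. For $q\le U$,
\[ \Phi(q)\le q\,\bigl(1+\log(U/q)\bigr)\log(2+s^2/U)\le2\sqrt{q/U}\cdot\Phi(U), \]
so~\eqref{eq:shrink} gives $\sum_j\Phi(q_j)\le\Phi(U)/2$. By induction on $U$, the total
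expected time is at most $C\Phi(U)+2C\cdot\Phi(U)/2=2C\Phi(U)$.
\end{proof}

\subsection{Text-to-Pattern Hamming Distances}

The theorem follows by treating rare and frequent characters separately, as
in~\cite{Abr87,CJVX23}.

\exactmain*
\begin{proof}
In a block, let $s_c:=|A_c|+|B_c|$, so that $\sum_cs_c\le3m$. If $s_c\le\sqrt m$, we find
the contribution of color $c$ to~\eqref{eq:count} by listing all pairs, in
$O(s_c^2)\le O(s_c\sqrt m)$ time. Otherwise we apply Lemma~\ref{lem:xy} to $X=A_c$ and
$Y=\{m-1-j:j\in B_c\}$ with $U=2m$. The contribution to shift $i$ is the multiplicity of
$i+m-1$, and the expected time is $O(m\log(2+s_c^2/m))\le O(s_c\sqrt m)$. Over all colors
and blocks, these bounds add up to $O(n\sqrt m)$.

For the high-probability bound, let $t_1,t_2,\dots$ be the bounds on the expected times of
the calls to Lemma~\ref{lem:xy}. Each is at most some $\tau=O(m\log2m)$. We restart call $j$
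whenever it has run for $2t_j$ steps. Each attempt succeeds with probability at least $1/2$,
so the numbers of attempts $R_j$ are independent and satisfy
$\Ex e^{\lambda R_j}\le e^\lambda/(2-e^\lambda)\le e^{3\lambda}$ for $0\le\lambda\le1/4$.
Markov's inequality for $\exp(\sum_jt_jR_j/(4\tau))$ then shows that w.h.p.
\[ \sum_jt_jR_j\le3\sum_jt_j+O(\tau\log n)=O(n\sqrt m). \qedhere \]
\end{proof}

\section{Open Problems}

The two proofs suggest the following questions.
\begin{itemize}
\item Can additive error $\OO(\sqrt m)$ be achieved deterministically in near-linear time?
\item Can the estimator of Lemma~\ref{lem:all} be modified to give relative error directly,
with no separate treatment of small distances?
\item The modulus in Step~3 is the only random choice in Lemma~\ref{lem:xy}. Can a good one
be found deterministically within the same time bound?
\end{itemize}

\end{document}
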